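\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Sharp Buser inequalities]{Integral gradient estimates\\ and sharp Buser inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal form of Buser's inequality on open manifolds with a negative lower bound on the Ricci curvature. More generally, for all $1\leq p<q<\infty$ we find the sharp upper bound on the bottom of the $q$-spectrum in terms of the bottom of the $p$-spectrum. The main tool is a sharp integral estimate for the logarithmic gradient of a ground state of the $p$-Laplacian. As an application we obtain a substitute, for $p\neq2$, for Sullivan's formula on hyperbolic manifolds. The multipliers that enter the gradient estimate are constructed in the appendix.
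\end{abstract}

\maketitle

\section{Introduction and main results}

The inequalities of Cheeger and Buser link the spectrum of a Riemannian manifold to its isoperimetry. Throughout this paper $M$ is a complete, connected, non-compact manifold with
\begin{equation}\label{eq:ric}
\dim M=n+1\geq2\,,\qquad \Ric\geq-n\,.
\end{equation}
For $1\leq p<\infty$ the bottom of the $p$-spectrum is
$$
\lambda_p(M):=\inf_u\frac{\int_M|\nabla u|^p}{\int_M|u|^p}\,,
$$
where $u\not\equiv0$ is Lipschitz with compact support. Thus $\lambda_2$ is the bottom of the spectrum of the Laplacian and $\lambda_1=h$ is the Cheeger constant. One has
\begin{equation}\label{eq:cheeger}
p\,\lambda_p^{1/p}\leq q\,\lambda_q^{1/q}\leq n\qquad\text{for}\ 1\leq p<q\,.
\end{equation}
The first inequality follows by inserting $|u|^{q/p}$ in the quotient \cite{Li}, and for $(p,q)=(1,2)$ it is Cheeger's \cite{Ch}. The second follows from Bishop's volume bound by inserting exponentials of the distance function; see \cite{Cn,SW}. Both are equalities for hyperbolic space. In the opposite direction, Buser \cite{Bu} proved that
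\begin{equation}\label{eq:buser}
\lambda_2(M)\leq c_n\,h(M)\,.
\end{equation}

We are interested in the optimal form of \eqref{eq:buser}, and of its analog for any two exponents. The answer involves the one-dimensional quantities
\begin{equation}\label{eq:model}
\Lambda_p(a):=\inf_f\frac{\int_a^\infty|f'|^p\cosh^nt\,dt}{\int_a^\infty|f|^p\cosh^nt\,dt}\,,\qquad a\in\R\,.
\end{equation}
Here $f\not\equiv0$ is Lipschitz on $[a,\infty)$ and vanishes for large $t$; no condition is imposed at $a$. The function $\Lambda_p$ is continuous and non-decreasing, with limits $0$ at $-\infty$ and $\Lambda_p(\infty):=(n/p)^p$ at $+\infty$.

\begin{theorem}[\textbf{Sharp Buser inequality}]\label{main}
Let $M$ satisfy \eqref{eq:ric}, let $1\leq p<q<\infty$ and let $a\in\R$. Then
\begin{equation}\label{eq:main}
\lambda_p(M)\leq\Lambda_p(a)\qquad\text{implies}\qquad\lambda_q(M)\leq\Lambda_q(a)\,.
\end{equation}
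This is optimal. For every $a$ there are complete metrics $g_j$ on $\R^{n+1}$ with sectional curvature at least $-1$ such that $\lambda_r(g_j)\to\Lambda_r(a)$ for all $1\leq r<\infty$.
\end{theorem}

It follows that \eqref{eq:cheeger} and \eqref{eq:main} are the only relations between $\lambda_p$ and $\lambda_q$.

\begin{corollary}\label{diagram}
Let $1\leq p<q<\infty$. The closure of the set of pairs $(\lambda_p(M),\lambda_q(M))$, with $M$ satisfying \eqref{eq:ric}, is
$$
\left\{\big(\kappa^p\Lambda_p(a),\,\kappa^q\Lambda_q(a)\big):\ 0\leq\kappa\leq1\,,\ -\infty<a\leq\infty\right\}.
$$
\end{corollary}

For $(p,q)=(1,2)$ in dimension three the result is explicit. If $\lambda_2(M)=\cosh^{-2}s$ with $s\geq0$, then
\begin{equation}\label{eq:three}
h(M)\geq2\tanh\tau\,,\qquad\text{where}\quad\coth\tau-\tau=s+\sinh s\cosh s\,,\quad\tau>0\,.
\end{equation}
In particular, $\lambda_2(M)=1$ implies $h(M)\geq1.667\ldots$, and this value is attained.

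\bigskip

Let us compare this with earlier work. Ledoux \cite{Le} gave a semigroup proof of Buser's inequality. De Ponti and Mondino \cite{DM} refined it to a dimension-free inequality which is sharp when the lower curvature bound is positive. For finite measure and non-negative curvature, Milman \cite{Mi} showed that all $p$-Poincar\'e constants are comparable. For the related problem on Euclidean domains see \cite{Pa,BBP}. Under \eqref{eq:ric}, the sharp pointwise gradient estimate of Li and Wang \cite{LW}, extended to $p\neq2$ by Sung and Wang \cite{SW}, gives
$$
h\geq\frac n2-\sqrt{\frac{n^2}4-\lambda_2}\,.
$$
For a three-manifold with $\lambda_2=1$ this yields only $h\geq1$.

The closest precedent is an estimate of Agol, published and extended by Benson \cite{Be}. It bounds the first eigenvalue of a closed manifold by a Sturm--Liouville eigenvalue with a weight like that in \eqref{eq:model}, using the distance to a Cheeger set. We expect that this method can be adapted to give the case $p=1$ of \eqref{eq:main}, but we see no counterpart of it for $p>1$. To our knowledge the optimal inequality under \eqref{eq:ric} has not been established before for any pair $(p,q)$. The same weights also occur in the sharp lower bounds for eigenvalues in terms of the diameter \cite{Kr,BQ,NV}.

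\bigskip

One reason to study \eqref{eq:main} comes from Kleinian groups. Let $\Gamma$ be a torsion-free discrete group of isometries of $\mathbb H^{n+1}$ with critical exponent $\delta<n$, and let $M=\Gamma\backslash\mathbb H^{n+1}$. The formula of Elstrodt, Patterson and Sullivan \cite{Su} says that $\lambda_2(M)$ equals
$$
L_\delta:=\delta(n-\delta)\quad\text{if}\ \delta\geq n/2\,,\qquad L_\delta:=n^2/4\quad\text{if}\ \delta\leq n/2\,.
$$
Its proof superposes Poisson kernels, which is not possible for $p\neq2$. Let $a_\delta\in(-\infty,\infty]$ be the smallest $a$ with $\Lambda_2(a)=L_\delta$.

\begin{theorem}[\textbf{The $p$-spectrum and the critical exponent}]\label{sullivan}
For $M=\Gamma\backslash\mathbb H^{n+1}$ and $1\leq p<2$ one has
\begin{equation}\label{eq:sullivan}
\Lambda_p(a_\delta)\leq\lambda_p(M)\leq(2/p)^pL_\delta^{p/2}\,.
\end{equation}
For $p>2$ both inequalities are reversed. If $n\geq2$ and $\Gamma$ acts cocompactly on an invariant hyperplane, preserving each side, then $\lambda_p(M)=\Lambda_p(a_\delta)$ for all $p$.
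\end{theorem}

The groups in the last sentence have $\delta=n-1$. For other values of $\delta$ we do not claim that \eqref{eq:sullivan} is optimal within the class of hyperbolic manifolds.

Our proof of Theorem \ref{main} varies the exponent continuously. If $u$ is a ground state of the $p$-Laplacian and $y=|\nabla\log u|$, then the derivative of $\lambda_p$ with respect to $p$ is governed by $\int u^py^p\log y$. We show that among all manifolds with given $\lambda_p$ this integral is largest for the model \eqref{eq:model}. To do so we integrate the divergence of a vector field built from the level sets of $u$, a device familiar from \cite{SZ,AFM}. The field contains two free functions of $y$. The main difficulty is to show that the choice which is exact on the model has the sign that Bochner's formula requires.

Section \ref{sec:bochner} contains the integral inequality for general multipliers. In Section \ref{sec:proof} we analyze the model and prove Theorem \ref{main} and Corollary \ref{diagram}, using the multipliers from Appendix \ref{sec:mult}. Theorem \ref{sullivan} and \eqref{eq:three} are proved in Section \ref{sec:hyp}.

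\section{An integral Bochner inequality}\label{sec:bochner}

\subsection{General multipliers}

In this section $1<p<\infty$ and $\lambda=\lambda_p(M)$. We put $p'=p/(p-1)$ and $\beta=1-1/n$, and introduce the following functions of a variable $\xi>0$:
\begin{gather*}
y=\xi^{1/(p-1)}\,,\qquad v=y^p=\xi y\,,\qquad G=v\log y\,,\\
H=\frac\lambda\xi+(p-1)y\,,\qquad P=\frac{v-\lambda}\xi\,,\qquad J=n-\frac{H^2}n\,.
\end{gather*}
The first three extend by $0$ to $\xi=0$. Note that
\begin{equation}\label{eq:HP}
P+H=py\,,\qquad\xi H'=P\,,\qquad\xi P'=p'y-P\,.
\end{equation}

The infimum defining $\lambda$ need not be attained, so we work with approximate ground states.

\begin{lemma}\label{ground}
For every $\epsilon>0$ there are a smooth function $V$ with $|V|\leq\epsilon$ and a positive $u\in C^1(M)\cap W^{1,p}(M)$ with $\int u^p=1$ such that
\begin{equation}\label{eq:el}
-\Div\left(|\nabla u|^{p-2}\nabla u\right)=(\lambda+V)\,u^{p-1}
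\end{equation}
weakly. The function $u$ is smooth where $\nabla u\neq0$.
\end{lemma}

\begin{proof}
Choose $\eta\in C_0^\infty(M)$ with $0\leq\eta\leq1$ which equals one on the support of a function with Rayleigh quotient less than $\lambda+\epsilon/2$. Exhaust $M$ by smooth bounded domains. On the $j$-th domain let $u_j\geq0$ minimize $\int|\nabla u|^p-\epsilon\int\eta|u|^p$ under Dirichlet conditions and $\int|u|^p=1$. The minimal values decrease to some $\lambda'\in[\lambda-\epsilon,\lambda-\epsilon/2)$. Since $\int|\nabla u_j|^p\geq\lambda$, we have $\int\eta u_j^p\geq1/2$ for large $j$.

By Harnack's inequality \cite{Tr} and the interior $C^{1,\alpha}$ estimates \cite{To}, a subsequence converges in $C^1_{\rm loc}$ to a positive solution of \eqref{eq:el} with $V=\lambda'-\lambda+\epsilon\eta$. It lies in $W^{1,p}$ by Fatou's lemma, and we normalize it. The last assertion is Schauder theory.
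\end{proof}

For this $u$ we write
$$
d\mu=u^p\,d\mathrm{vol}\,,\qquad\xi=|\nabla\log u|^{p-1}\,,
$$
so that $y=|\nabla\log u|$. Testing \eqref{eq:el} with $u$ gives
\begin{equation}\label{eq:energy}
\Big|\int v\,d\mu-\lambda\Big|\leq\epsilon\,.
\end{equation}

We shall integrate against two functions of $\xi$, subject to

\begin{assumption}\label{ass}
The functions $\chi$ and $S$ are continuous and piecewise $C^1$ on $[0,\infty)$, and there are $0<\xi_0<\xi_1$ and $\ell\geq3$ such that
\begin{enumerate}
\item on $[0,\xi_0]$, $\chi=0$ and $S$ is constant;
\item on $(\xi_0,\infty)$, $A:=\xi\chi'-\beta\chi$ is bounded below by a positive constant;
\item on $[\xi_1,\infty)$, both $\chi\,\xi^{-\ell}$ and $S$ are constant.
\end{enumerate}
\end{assumption}

At break points we use left derivatives. Since $(\chi\xi^{-\beta})'=A\xi^{-\beta-1}$, we have $\chi>0$ and $\xi\chi'\geq A$ on $(\xi_0,\infty)$. There we define
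\begin{equation}\label{eq:F}
B:=\xi^2S'+\frac2nH\chi\,,\qquad F:=(v-\lambda)S-J\chi-\frac{B^2}{4A}\,,
\end{equation}
and on $[0,\xi_0]$ we put $F:=(v-\lambda)S$. For $\xi>\xi_1$ this reads
\begin{equation}\label{eq:Flarge}
F=(v-\lambda)S+\chi\left[\left(1-\frac1{n(\ell-\beta)}\right)\frac{H^2}n-n\right].
\end{equation}

\begin{proposition}\label{bochner}
Under Assumption \ref{ass} there is a constant $C$ such that for all small $\epsilon$
\begin{equation}\label{eq:bochner}
\int F(\xi)\,d\mu\leq C\epsilon\qquad\text{and}\qquad\int y^{p+1}\,d\mu\leq C\,.
\end{equation}
For a fixed pair $(\chi,S)$, the constant can be chosen uniformly for $p$ in compact subsets of $(1,\infty)$.
\end{proposition}

Before proving this we record what it says about $\lambda_q$.

\subsection{Dependence on the exponent}

Take $S=0$, $\chi=8(\xi-1)_+$ on $[0,2]$ and $\chi=\xi^3$ on $[2,\infty)$. Then Assumption \ref{ass} holds, so the second bound in \eqref{eq:bochner} holds with $C$ depending only on $n$ and, locally uniformly, on $p$.

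Let $p<q\leq p+1/2$. The function $u^{p/q}$ lies in $W^{1,q}(M)$, and since $M$ is complete it is an admissible trial function. It gives $\lambda_q(M)\leq(p/q)^q\int y^q\,d\mu$. By Taylor's formula,
$$
y^q\leq v+(q-p)G+C(q-p)^2(1+y^{p+1})\,.
$$
Together with \eqref{eq:energy} we obtain
\begin{equation}\label{eq:step}
\lambda_q(M)\leq\Big(\frac pq\Big)^q\Big(\lambda+(q-p)\limsup_{\epsilon\to0}\int G\,d\mu+C(q-p)^2\Big)\,.
\end{equation}
In particular $\lambda_q(M)\leq\lambda_p(M)+C(q-p)$. In view of \eqref{eq:cheeger}, the function $p\mapsto\lambda_p(M)$ is therefore continuous on $(1,\infty)$.

\subsection{Proof of Proposition \ref{bochner}}

Where $\xi>0$, put
$$
\nu=\frac{\nabla u}{|\nabla u|}\,,\qquad m=-\Div\nu\,,\qquad b=-\frac{\partial_\nu\xi}\xi\,.
$$
Equation \eqref{eq:el} says that
\begin{equation}\label{eq:first}
\Div(u^p\xi\nu)=u^p(v-\lambda-V)
\end{equation}
weakly on $M$. Since $\nabla u^p=pu^py\nu$, it follows that
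\begin{equation}\label{eq:mb}
m=H-b+V/\xi\,.
\end{equation}
Let $\mathrm{II}$ be the second fundamental form of the level sets of $u$. Commuting derivatives and using $|\mathrm{II}|^2\geq m^2/n$ and \eqref{eq:ric}, we find
\begin{equation}\label{eq:second}
\Div(\nabla_\nu\nu+m\nu)=|\mathrm{II}|^2-m^2+\Ric(\nu,\nu)\geq-\beta m^2-n\,.
\end{equation}
Moreover, $\nabla_\nu\nu$ is the component of $\nabla\log y=\nabla\xi/((p-1)\xi)$ tangent to the level sets.

Let $\psi=S-\chi H/\xi$ and consider the vector field
$$
Y=\chi\,(\nabla_\nu\nu+m\nu)+\psi\,\xi\nu\,.
$$
It is the sum of $S(0)\xi\nu$ and a locally Lipschitz field supported in $\{\xi\geq\xi_0\}$. By \eqref{eq:first} and \eqref{eq:second}, $\Div(u^pY)\geq u^p\mathcal R$ weakly, where
\begin{align*}
\mathcal R={}&\chi\,(pym-\beta m^2-n)-\xi\chi'\,bm+(p-1)\xi\chi'|\nabla_\nu\nu|^2\\
&+\psi\,(v-\lambda-V)-\xi^2\psi'\,b\,.
\end{align*}
The break points are harmless because $\nabla\xi=0$ a.e.\ on each level set of $\xi$. On $\{\xi\leq\xi_0\}$ the quantities $b$ and $\nabla_\nu\nu$ do not enter, and we redefine them to be zero there.

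We insert \eqref{eq:mb} and write $\mathcal R=\mathcal R_0+\mathcal R_1$, where $\mathcal R_1$ collects the terms containing $V$. By \eqref{eq:HP},
$$
\xi^2\psi'=\xi^2S'-\xi\chi'H-\chi(P-H)\,,
$$
and therefore
\begin{equation}\label{eq:R0}
\mathcal R_0=Ab^2-Bb+(v-\lambda)S-J\chi+(p-1)\xi\chi'|\nabla_\nu\nu|^2\ \geq\ F\,.
\end{equation}

To control the remaining terms, put
$$
\mathcal H=(1+\chi)\left(1+y^2+b^2+|\nabla_\nu\nu|^2\right).
$$
On $(\xi_0,\infty)$ both $A$ and $\xi\chi'$ are comparable to $1+\chi$, and $H+|B|/A\leq C(1+y)$. By \eqref{eq:Flarge}, $F\geq c(1+\chi)(1+y^2)-C$ with $c>0$. Completing the square in \eqref{eq:R0}, we get
$$
\mathcal R_0\geq c\,\mathcal H-C\,,\qquad|\mathcal R_1|\leq C\epsilon\,\mathcal H\,.
$$
Next, $Y=\chi\nabla_\nu\nu+(S\xi-\chi b+\chi V/\xi)\nu$. Since $\chi$ and $y$ are positive powers of $\xi$ at infinity,
$$
|Y|\leq C(1+\chi)^{1/2}\mathcal H^{1/2}\leq C\mathcal H^\theta\qquad\text{for some}\ \theta<1\,.
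$$

Let $k=1/(1-\theta)$. Let $0\leq\zeta\leq1$ be a compactly supported cut-off with $\zeta=1$ on a ball of radius $\rho$ and $|\nabla\zeta|\leq1/\rho$. Since $\mathcal H$ is locally bounded,
$$
\int\zeta^k\mathcal R\,d\mu\leq\frac C\rho\int(\zeta^k\mathcal H)^\theta\,d\mu\leq\frac C\rho\Big(1+\int\zeta^k\mathcal H\,d\mu\Big)\,.
$$
For small $\epsilon$ we have $\mathcal R\geq\frac c2\mathcal H-C$. Letting $\rho\to\infty$ we conclude first that $\int\mathcal H\,d\mu\leq C$, and then that $\int\mathcal R\,d\mu\leq0$. The first bound in \eqref{eq:bochner} now follows from \eqref{eq:R0}, and the second from $y^{p+1}=\xi y^2\leq C\mathcal H$. All constants are locally uniform in $p$, because $0\leq\lambda\leq(n/p)^p$. \qed

\section{Proof of the sharp Buser inequality}\label{sec:proof}

We start with some elementary facts about $\Lambda_p$. It satisfies \eqref{eq:cheeger}, by the same proof. As an infimum of continuous functions, it is upper semicontinuous in $p$. It is continuous in $a$, because $e^{-|s|}\leq\cosh(t+s)/\cosh t\leq e^{|s|}$.

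For the weight $e^{nt}$ in place of $\cosh^nt$, an integration by parts and H\"older's inequality show that the infimum in \eqref{eq:model} is $(n/p)^p$. Comparing the two weights we see that $\Lambda_p(a)>0$ and that $\Lambda_p(a)\to(n/p)^p$ as $a\to\infty$. A trial function which is constant on $[a,0]$ shows that $\Lambda_p(a)\to0$ as $a\to-\infty$.

Finally, for every non-decreasing $\omega\geq0$,
\begin{equation}\label{eq:monotone}
\int_a^\infty|f'|^p\,\omega\cosh^nt\,dt\geq\Lambda_p(a)\int_a^\infty|f|^p\,\omega\cosh^nt\,dt\,.
\end{equation}
Indeed, if $\omega$ is the indicator function of $(s,\infty)$ one inserts $f(\max\{t,s\})$ in \eqref{eq:model}, and the general case is a superposition. In particular $\Lambda_p$ is non-decreasing in $a$.

\subsection{The Euler--Lagrange equation of the model}\label{sec:model}

Let $p>1$ and $0<\lambda<(n/p)^p$. The function $H$ first decreases and then increases, with minimum $p\lambda^{1/p}<n$. Let $\xi_+$ be the larger solution of $H=n$, so that $P(\xi_+)>0$. From now on $m=n\tanh t$, and a dot denotes $d/dt$.

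\begin{lemma}\label{riccati}
There are $a=\alpha(p,\lambda)\in\R$ and a solution on $[a,\infty)$ of
\begin{equation}\label{eq:riccati}
\dot\xi=\lambda+(p-1)\xi^{p'}-m\xi\,,\qquad\xi(a)=0\,,
\end{equation}
such that $\dot\xi>0$, and both $\xi_+-\xi$ and $\dot\xi$ are comparable to $e^{-2t}$ for large $t$. One has $\Lambda_p(a)=\lambda$.

Let $w=\exp(-\int_a^ty\,ds)$, let $E$ be the multiple of $w^p\cosh^nt$ with integral one, and put $\bar G=\int_a^\infty GE\,dt$. Then $\alpha$ is $C^1$ and
\begin{equation}\label{eq:dalpha}
\lambda E(a)\,d\alpha=d\lambda+(\lambda-\bar G)\,dp\,.
\end{equation}
\end{lemma}

\begin{proof}
Together with $\dot m=n-m^2/n$, the equation in \eqref{eq:riccati} is an autonomous system. It has a saddle at $(\xi_+,n)$ with eigenvalues $P(\xi_+)$ and $-2$. The stable curve is a graph over $m$, with slope $\xi_+/(P(\xi_+)+2)$ at the saddle, and it depends smoothly on $(p,\lambda)$. This gives the solution for large $t$.

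We continue it backwards. At a zero of $\dot\xi$ with $\xi>0$ we would have $\ddot\xi=-\dot m\xi<0$, which is impossible at the last such zero. Hence $\dot\xi>0$ as long as $\xi>0$. Since $\dot\xi\geq\lambda$ for $t\leq0$, the solution reaches zero at a finite time $a$, where $\dot\xi=\lambda$. The right side of \eqref{eq:riccati}, with $|\xi|^{p'}$ in place of $\xi^{p'}$, is $C^1$ in all variables. Thus $\alpha$ is $C^1$.

We have $\dot E/E=m-py\to-P(\xi_+)$, so $E$ decays exponentially, and
\begin{equation}\label{eq:W}
\frac d{dt}(E\xi)=(\lambda-v)E\,.
\end{equation}
Hence $\int vE\,dt=\lambda$, that is, $w$ has Rayleigh quotient $\lambda$. The opposite bound is the usual Hardy inequality associated with a positive solution; see \cite{AH} and \cite[Sec.~2.3]{FS}. Explicitly, integration by parts and Young's inequality give
$$
\int_a^\infty(\dot\xi+m\xi)|f|^p\cosh^nt\,dt\leq\int_a^\infty\left(|f'|^p+(p-1)\xi^{p'}|f|^p\right)\cosh^nt\,dt\,.
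$$
By \eqref{eq:riccati}, this proves $\Lambda_p(a)=\lambda$.

Let $d\xi$ be the variation of the solution with $(p,\lambda)$ at fixed $t$. It is bounded, and $d\xi(a)=-\lambda\,d\alpha$. Since $\partial_p\big((p-1)\xi^{p'}\big)=v-G$, we have
$$
\frac d{dt}(E\,d\xi)=E\,\big(d\lambda+(v-G)\,dp\big)\,.
$$
Integration over $(a,\infty)$ gives \eqref{eq:dalpha}.
\end{proof}

Since $\Lambda_p$ is non-decreasing and $\alpha$ is continuous, $\alpha(p,\lambda)$ is the only solution $a$ of $\Lambda_p(a)=\lambda$.

\subsection{Proof of the inequality for $p>1$}

The following proposition is proved in Appendix \ref{sec:mult}.

\begin{proposition}\label{multipliers}
Let $p>1$, $0<\lambda<(n/p)^p$ and $\eta>0$. There is a pair $(\chi,S)$ satisfying Assumption \ref{ass} for which $F\geq G-\bar G-\eta$ on $[0,\infty)$.
\end{proposition}

Suppose that $\lambda=\lambda_p(M)$ lies in $(0,(n/p)^p)$. Propositions \ref{bochner} and \ref{multipliers} give the sharp integral gradient estimate
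\begin{equation}\label{eq:gradient}
\limsup_{\epsilon\to0}\int G\,d\mu\leq\bar G\,.
\end{equation}
The derivative of $(p/q)^q$ with respect to $q$ equals $-1$ at $q=p$. Hence by \eqref{eq:step} the upper right Dini derivative of $\lambda_p(M)$ with respect to $p$ is at most $\bar G-\lambda$. By \eqref{eq:dalpha}, the continuous function
$$
r\mapsto\alpha(r,\lambda_r(M))
$$
has non-positive upper right Dini derivative. It is therefore non-increasing on every interval in $(1,\infty)$ on which $0<\lambda_r(M)<(n/r)^r$.

Now let $1<p<q$ and assume that $\lambda_p(M)\leq\Lambda_p(a)$ but $\lambda_q(M)>\Lambda_q(a)$. The set of $r\in[p,q]$ with $\lambda_r(M)\leq\Lambda_r(a)$ is closed. Let $r_0<q$ be its largest element. By \eqref{eq:cheeger} for the model and the continuity of $\lambda_r(M)$, we have $\lambda_{r_0}(M)=\Lambda_{r_0}(a)>0$. Moreover,
$$
r_0\,\Lambda_{r_0}(a)^{1/r_0}\leq q\,\Lambda_q(a)^{1/q}<q\,\lambda_q(M)^{1/q}\leq n\,.
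$$
Thus $\alpha(r,\lambda_r(M))$ is defined near $r_0$ and equals $a$ at $r_0$. For $r$ slightly larger than $r_0$ it is at most $a$, which means that $\lambda_r(M)\leq\Lambda_r(a)$. This contradicts the choice of $r_0$ and proves \eqref{eq:main} for $p>1$.

\subsection{The case $p=1$}

By the layer cake formula,
\begin{equation}\label{eq:one}
\Lambda_1(a)=\inf_{\tau>a}\frac{\cosh^n\tau}{\int_a^\tau\cosh^nt\,dt}\,.
\end{equation}
The quotient tends to $\infty$ as $\tau\to a$ and to $n$ as $\tau\to\infty$, so the infimum is attained whenever it is less than $n$. Hence $\Lambda_1$ is strictly increasing as long as it is less than $n$.

Let $\lambda_1(M)\leq\Lambda_1(a)$. If $\Lambda_1(a)=n$, then $\Lambda_q(a)=(n/q)^q$ by \eqref{eq:cheeger}, and there is nothing to prove. Otherwise $\lambda_1(M)<\Lambda_1(a')$ for every $a'>a$. By \eqref{eq:cheeger} and upper semicontinuity, both $\lambda_r(M)$ and $\Lambda_r(a')$ are continuous at $r=1$. Thus $\lambda_r(M)<\Lambda_r(a')$ for some $r\in(1,q)$, and so $\lambda_q(M)\leq\Lambda_q(a')$. Letting $a'\to a$ completes the proof of \eqref{eq:main}.

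\subsection{Sharpness}

Fix $a$ and write $c(t)=\cosh(t+a)$. For small $\epsilon>0$ the functions $\sinh t$ and $\epsilon c(t)$ cross exactly once, at a point $t_\epsilon>0$ which tends to zero with $\epsilon$. Let $\varphi$ be the convolution of their minimum with a smooth, even $\varrho\geq0$ which is supported in $(-t_\epsilon/2,t_\epsilon/2)$ and satisfies $\int\varrho\cosh=1$. Then $\varphi=\sinh t$ near $0$, $\varphi=\epsilon c$ for $t\geq2t_\epsilon$, and
$$
\varphi''\leq\varphi\,,\qquad\varphi'>-\varphi\,.
$$
In particular $\varphi>0$ for $t>0$. The quantity $\varphi'^2-\varphi^2$ equals $1$ at $t=0$, is non-increasing where $\varphi'\geq0$, and is negative where $\varphi'\leq0$. Hence $\varphi'^2\leq1+\varphi^2$. It follows that the complete metric
$$
g_\epsilon=dt^2+\varphi(t)^2g_{\mathbb S^n}
$$
on $\R^{n+1}$ has sectional curvature at least $-1$.

The Wronskian $\varphi'c-\varphi c'$ is non-increasing and vanishes for large $t$. Therefore $\varphi/(\epsilon c)$ is non-decreasing and at most one. Applying \eqref{eq:monotone} on each ray gives $\lambda_r(g_\epsilon)\geq\Lambda_r(a)$. Radial trial functions and dominated convergence give $\limsup_{\epsilon\to0}\lambda_r(g_\epsilon)\leq\Lambda_r(a)$. This completes the proof of Theorem \ref{main}.

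\begin{proof}[Proof of Corollary \ref{diagram}]
The displayed set is closed. Multiplying a metric by $\kappa^{-2}$, $0<\kappa\leq1$, preserves \eqref{eq:ric} and multiplies $\lambda_r$ by $\kappa^r$. Hence the metrics $g_\epsilon$ and their multiples approximate every point of the set.

Conversely, let $M$ be given. If $\lambda_p(M)=0$, then $\lambda_q(M)=0$, as one sees by letting $a\to-\infty$ in \eqref{eq:main}. Otherwise choose $a\in(-\infty,\infty]$ with $\Lambda_p(a)=\lambda_p(M)$. By \eqref{eq:cheeger} and \eqref{eq:main}, the number $\lambda_q(M)^{1/q}/\lambda_p(M)^{1/p}$ lies between the values of the continuous function $\Lambda_q^{1/q}/\Lambda_p^{1/p}$ at $\infty$ and at $a$. It therefore equals its value at some $a'\in[a,\infty]$, and we take $\kappa^p=\lambda_p(M)/\Lambda_p(a')\leq1$.
\end{proof}

\section{Hyperbolic manifolds}\label{sec:hyp}

\begin{proof}[Proof of Theorem \ref{sullivan}]
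We know that $\lambda_2(M)=L_\delta=\Lambda_2(a_\delta)$. The bound by $(2/p)^pL_\delta^{p/2}$ is \eqref{eq:cheeger}, and for $p>2$ the bound by $\Lambda_p(a_\delta)$ is \eqref{eq:main}. Let $p<2$ and suppose that $\lambda_p(M)<\Lambda_p(a_\delta)$. Then $\lambda_p(M)\leq\Lambda_p(a)$ for some $a<a_\delta$, and \eqref{eq:main} gives the contradiction $\lambda_2(M)\leq\Lambda_2(a)<L_\delta$.

In the situation of the last assertion, $M=\R\times\Sigma$ with the metric $dt^2+\cosh^2t\,g_\Sigma$, where $\Sigma$ is a closed hyperbolic manifold. Restricting to the half-lines $\pm t\geq0$ gives $\lambda_p(M)\geq\Lambda_p(0)$, and even functions of $t$ give equality. It remains to check that $a_\delta=0$. Here $\delta=n-1$ and $\Lambda_2(0)=L_\delta=n-1$. For $n\geq3$ this is less than $n^2/4$, so $a_\delta=0$ by the uniqueness noted after Lemma \ref{riccati}. For $n=2$ it follows from \eqref{eq:ntwo} below.
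\end{proof}

We finish with the computation behind \eqref{eq:three}. Let $n=2$ and $s>0$. The positive function $e^{-t\tanh s}/\cosh t$ is square integrable for the weight $\cosh^2t$, has vanishing derivative at $-s$, and solves the eigenvalue equation with eigenvalue $\cosh^{-2}s$. Hence
\begin{equation}\label{eq:ntwo}
\Lambda_2(-s)=\cosh^{-2}s\,,\qquad s\geq0\,,
\end{equation}
where the case $s=0$ follows by continuity. The argument just given for $p<2$ uses only \eqref{eq:ric}. It shows that $\lambda_2(M)=\cosh^{-2}s$ implies $h(M)\geq\Lambda_1(-s)$.

The derivative of the quotient in \eqref{eq:one} has the sign of
$$
\tanh\tau\,(\tau+s+\sinh s\cosh s)-1\,.
$$
Thus the minimum occurs at the $\tau$ given in \eqref{eq:three}, and it equals $2\tanh\tau$. In particular, every hyperbolic three-manifold with $\delta\leq1$ has Cheeger constant at least $1.667\ldots$, with equality for the Fuchsian manifolds $\R\times\Sigma$.

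\appendix

\section{Construction of the multipliers}\label{sec:mult}

We use the notation of Subsection \ref{sec:model}. The solution $\xi(t)$ maps $(a,\infty)$ diffeomorphically onto $(0,\xi_+)$, and we identify functions of $t$ with functions of $\xi$. A prime still denotes $d/d\xi$. We first construct multipliers which are exact on $(0,\xi_+)$, and then modify them near the two ends.

\begin{proposition}\label{exact}
There are $C^1$ functions $\chi>0$ and $S$ on $(0,\xi_+)$ such that $A>0$ and $F=G-\bar G$, with $F$ given by \eqref{eq:F}. Moreover,
\begin{align*}
&\chi=O(\xi^3)\,, && S=\bar G/\lambda+O(\xi) &&\text{as}\ \xi\to0\,,\\
&\chi=O(|\log(\xi_+-\xi)|)\,, && (v-\lambda)S\to G(\xi_+)-\bar G &&\text{as}\ \xi\to\xi_+\,.
\end{align*}
\end{proposition}

Both positivity statements will come from the following observation.

\begin{lemma}\label{sign}
Let $f,g\in C^1(a,\infty)$ and suppose that $\dot f=-\varrho g$ with $\varrho>0$. Assume that $f$ tends to zero at both ends, that $g<0$ near $a$, and that $\dot g>0$ wherever $f\leq0$. Then $f>0$.
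\end{lemma}

\begin{proof}
The function $f$ is positive near $a$. At a first zero we would have $g\geq0$ and $\dot g>0$, so immediately afterwards $g>0$ and $f<0$. This situation persists, since it makes $g$ increase and $f$ decrease. But then $f$ cannot tend to zero at infinity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
\emph{Step 1. Identities along the model.} Put
\begin{gather*}
b=\dot\xi/\xi=H-m>0\,,\qquad Q=J-Pb\,,\qquad W=E\xi\,,\qquad Z=\dot\xi\cosh^2t\,,\\
\vartheta=1-\frac{\beta P}{p'y}=1-\frac\beta{p'}+\frac{\beta\lambda}{p'v}\,,\qquad\sigma=\frac{b\,\vartheta}\xi\,.
\end{gather*}
The function $\vartheta$ is positive and non-increasing. By \eqref{eq:HP} we have $\dot H=Pb$ and $\dot P=(p'y-P)b$. Also $\dot v=p'vb$ and, by \eqref{eq:W}, $\dot W=-PW$. Using $\dot m=n-m^2/n$ we find
\begin{equation}\label{eq:ids}
\dot b=-Q-\frac{b(2H-b)}n\,,\qquad\frac{\dot Z}Z=\beta b-\frac Qb\,,\qquad\dot Q=PQ-\dot v\sigma\,.
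\end{equation}
In particular,
\begin{equation}\label{eq:sigma}
\frac{\dot\sigma}\sigma\leq\frac{\dot b}b-b=-\frac Qb-\beta b-\frac{2H}n\leq-\frac Qb-\beta b\,.
\end{equation}
The function $Z$ is bounded above and below by positive constants on $(a,\infty)$. Near $a$, both $\xi$ and $1/b$ are comparable to $t-a$, and $Q=O(\xi^{-2})$. At infinity, $b$ is comparable to $e^{-2t}$, and $Q=O(e^{-2t})$.

\emph{Step 2. The source term.} Define
$$
R=\frac1W\int_t^\infty(G-\bar G)E\,ds\,,\qquad K=(v-\lambda)R-G+\bar G\,,\qquad\gamma=\log y+\frac1p-R\,.
$$
Differentiation gives
\begin{equation}\label{eq:K}
\dot R=\frac K\xi\,,\qquad\dot K=PK-\dot v\gamma\,,\qquad\dot\gamma=\frac b{p-1}-\frac K\xi\,.
\end{equation}
By \eqref{eq:W} and the definition of $\bar G$,
$$
R=\frac{\int_a^t(\bar G-G)E\,ds}{\int_a^t(\lambda-v)E\,ds}=\frac{\int_t^\infty(G-\bar G)E\,ds}{\int_t^\infty(v-\lambda)E\,ds}\,.
$$
Near $a$ both $v$ and $G$ are $O(\xi)$, so the first expression gives $R=\bar G/\lambda+O(\xi)$ and $K=O(\xi)$. At infinity the second expression shows that $R$ has a limit and that $K=O(e^{-2t})$.

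Since $\gamma\to-\infty$ at $a$, Lemma \ref{sign} applies with $f=WK$ and $g=\gamma$. Thus $K>0$. It follows that $R$ is increasing, so $\lambda R\geq\bar G$ and
\begin{equation}\label{eq:key}
\gamma+\frac Kv=\frac1p+\frac{\bar G-\lambda R}v\leq\frac1p\,.
\end{equation}

\emph{Step 3. The multipliers.} We put
$$
\chi=Z\int_a^t\frac K{bZ}\,ds>0\,,\qquad S=R+\frac{b\chi}\xi\,,\qquad N=K-Q\chi\,.
$$
Then $\chi=O(\xi^3)$ near $a$ and $\chi=O(t)$ at infinity. This gives all the asymptotic statements of the proposition, and shows that $N\to0$ at both ends. By \eqref{eq:ids},
\begin{equation}\label{eq:chi}
\dot\chi=\beta b\chi+N/b\,,\qquad\text{that is,}\qquad A=N/b^2\,.
\end{equation}
Moreover, by \eqref{eq:ids}, \eqref{eq:K} and \eqref{eq:chi},
$$
\xi^2S'=\frac{K+b\dot\chi+(\dot b-b^2)\chi}b=\frac{2N}b-\frac2nH\chi\,,
$$
so that $B=2Ab$. Finally,
$$
(v-\lambda)S-J\chi=(v-\lambda)R-Q\chi=G-\bar G+Ab^2\,.
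$$
Hence $F=G-\bar G$, provided that $N>0$.

\emph{Step 4. Positivity of $N$.} Let
$$
\Theta=\gamma+\frac{\beta K}{p'v}-\sigma\chi\,.
$$
From \eqref{eq:ids}, \eqref{eq:K} and \eqref{eq:chi} we obtain $\dot N=(P-Q/b+\beta b)N-\dot v\Theta$, which we write as
$$
\frac d{dt}\,\frac{WN}Z=-\frac{W\dot v}Z\,\Theta\,.
$$
By \eqref{eq:key}, $\Theta\leq(1-\beta/p')\gamma+\beta/(pp')$, so $\Theta$ is negative near $a$. By \eqref{eq:K} and \eqref{eq:key},
\begin{align*}
\frac d{dt}\Big(\gamma+\frac{\beta K}{p'v}\Big)&=\frac b{p-1}-\frac{\sigma K}b-\beta b\Big(\gamma+\frac Kv\Big)\\
&\geq\Big(\frac1{p-1}-\frac\beta p\Big)b-\frac{\sigma K}b\,.
\end{align*}
By \eqref{eq:sigma} and \eqref{eq:chi},
$$
\frac d{dt}(\sigma\chi)\leq\frac\sigma b\,(N-Q\chi)=\frac\sigma b\,(2N-K)\,.
$$
Subtracting these inequalities, we arrive at
$$
\dot\Theta\geq\Big(\frac1{p-1}-\frac\beta p\Big)b-\frac{2\sigma N}b\,.
$$
Since $\beta<1$, the right side is positive wherever $N\leq0$. Lemma \ref{sign} with $f=WN/Z$ and $g=\Theta$ now gives $N>0$.
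\end{proof}

\begin{proof}[Proof of Proposition \ref{multipliers}]
Denote the functions from Proposition \ref{exact} by $\chi_*$ and $S_*$. For small $\xi_0>0$ let $\omega(\xi)=\chi_*(\xi_0)(\xi/\xi_0)^\beta$, and define on $[\xi_0,\xi_+)$
$$
\chi=\chi_*-\omega\,,\qquad S=S_*+\frac2n\int_{\xi_0}^\xi\frac{H(s)\,\omega(s)}{s^2}\,ds\,.
$$
This changes neither $A$ nor $B$. On $(0,\xi_+]$ we have $H\leq C/\xi$ and $|J|\leq C/\xi^2$. Since $\chi_*(\xi_0)=O(\xi_0^3)$, both $S-S_*$ and $J\omega$ are $O(\xi_0)$, uniformly on $[\xi_0,\xi_+)$. On $[0,\xi_0]$ we put $\chi=0$ and $S=S_*(\xi_0)$. Then
$$
F=G-\bar G+O(\xi_0)\qquad\text{uniformly on}\ [0,\xi_+)\,.
$$
We fix $\xi_0$ so small that this error is at most $\eta/4$, and so is the error in $(v-\lambda)S=(v-\lambda)S_*+O(\xi_0)$.

Now let $\xi_1=\xi_+-d$ and $\ell=1/d$ for small $d>0$. For $\xi\geq\xi_1$ we redefine
$$
\chi=\chi(\xi_1)(\xi/\xi_1)^\ell\,,\qquad S=S(\xi_1)\,.
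$$
The resulting pair satisfies Assumption \ref{ass}. As $d\to0$, the number $S(\xi_1)$ stays bounded, and $c\leq\chi(\xi_1)\leq C|\log d|$ with $c>0$, because $\chi\xi^{-\beta}$ is increasing. By Proposition \ref{exact} there is an $r>0$ such that for all small $d$
$$
(v-\lambda)S\geq G-\bar G-\eta/2\qquad\text{on}\ [\xi_1,\xi_++r]\,.
$$

It remains to estimate the second term in \eqref{eq:Flarge}. Recall that $H(\xi_+)=n$, that $H'(\xi_+)>0$, and that $H$ is increasing on $[\xi_1,\infty)$. Hence there is a constant $L$, independent of $d$, such that the bracket in \eqref{eq:Flarge} is at least $-Cd$ on $[\xi_1,\xi_++Ld]$ and non-negative beyond this interval. On the interval itself $\chi\leq C|\log d|$. Thus $F\geq G-\bar G-\eta$ on $[\xi_1,\xi_++r]$ for small $d$.

On $[\xi_++r,\infty)$ the bracket is bounded below by a positive constant independent of $d$, while $\chi\geq c\,(\xi/\xi_+)^{1/d}$. For small $d$ this exceeds any given multiple of $1+v+|G|$. Hence $F\geq G-\bar G$ there as well.
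\end{proof}

\end{document}
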